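# Finiteness of higher-order tree languages: a short proof with affine maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that one can decide whether a nondeterministic higher-order recursion scheme, safe or not, generates finitely many finite trees. We evaluate the scheme over $(\mathbb N,\max,\times)$ and alternate two steps. The first replaces polynomials by affine functions and leaves the shape of all terms unchanged. The second replaces first-order functions by their coefficients, which lowers the order. At order zero it remains to look for a cycle in a finite graph.

## 1. Introduction

Let $\Sigma$ be a ranked alphabet with a binary symbol $\mathsf{br}$ for nondeterministic choice. A *$\lambda Y$-term* is a finite simply typed $\lambda$-term over a base type $o$ that may use the symbols of $\Sigma$ and fixed-point operators $Y_\alpha:(\alpha\to\alpha)\to\alpha$. Each $Y_\alpha$ stands for the infinite term $Z=\lambda x.\,x\,(Z\,x)$.

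A closed term $P$ of type $o$ has a *Böhm tree* $BT(P)$. If $P$ reduces to $a\,P_1\dots P_r$ with $a\in\Sigma$, this tree has root $a$ and subtrees $BT(P_i)$. Otherwise it is a leaf $\bot$.

For a tree $t$, let $\mathcal L(t)$ be the set of finite trees without $\mathsf{br}$ and $\bot$ that are obtained from $t$ by finitely many replacements of a subtree $\mathsf{br}\,t_1\,t_2$ by $t_1$ or $t_2$. Put $\mathcal L(P)=\mathcal L(BT(P))$. (In [8] an infinite $\mathsf{br}$-tree is used in place of $\bot$, which gives the same language.) We prove the main theorem of Parys [8].

**Theorem 1.** *Given a closed $\lambda Y$-term $P$ of type $o$, one can decide whether $\mathcal L(P)$ is finite.*

### Previous proofs

Theorem 1 follows from decidability of the diagonal problem. This was proved for safe schemes by Hague, Kochems and Ong [6], and in general by Clemente, Parys, Salvati and Walukiewicz [5]. The proof in [5] alternates two transformations of schemes:

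- The first narrows the generated trees to a few branches. It uses closure of schemes under linear tree transductions, which is derived from logical reflection [4].
- The second lowers the order and is directed by an intersection type system. For a single branch one can instead use the word-to-tree translations of Asada and Kobayashi [1, 2].

Parys [8] gave a direct proof using intersection types with flags and markers of every order. He later obtained the optimal complexity in this way [9]. Barozzini, Parys and Wróblewski [3] studied a simpler type system, but proved it complete only for safe schemes.

### What is new

The contribution is the proof. We state a numerical boundedness problem (Theorem 2) for which both transformations become elementary:

- Narrowing is replaced by one inequality between a product and a maximum. Only the meaning of base types and constants changes.
- Lowering the order is a five-clause translation that preserves values exactly. It is verified on finite terms, and the input needs no preprocessing.

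The proof uses no intersection types, transducers or model-checking results. It assumes only textbook facts about the simply typed $\lambda$-calculus: strong normalization, confluence, and invariance of set-theoretic values under $\beta$-reduction.

Several ideas are borrowed. The alternation of two steps, with a logarithmic loss in one of them, comes from [5, 6]. Kobayashi, Dal Lago and Grellois [7] lower the order of probabilistic schemes by representing first-order functions by coefficients. Their translation and that of [2] pass extra components with each argument, as ours does. Postponing first-order reductions in the correctness proof follows [2, 10].

## 2. A boundedness problem

### Polynomial and affine maps

Write $x\vee y$ for the maximum in $\mathbb N=\{0,1,2,\dots\}$. A *polynomial* is a maximum of finitely many monomials $c\,x_1\cdots x_m$, where $c,m\in\mathbb N$ and variables may repeat. It is *affine* if it has the form
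$$b\vee a_1x_1\vee\dots\vee a_nx_n .$$
The *constant term* $b$ and the *coefficients* $a_j$ are determined by the function: $b$ is its value at $0$, and $a_j$ is its growth rate along the $j$-th axis.

A *space* is a set $D=Q\times\mathbb N^I$ with $Q$ and $I$ finite and $Q\neq\emptyset$. An element consists of a *state* and a *vector*. A map $f:D_1\times\dots\times D_k\to D$ is *polynomial* if

- the output state depends only on the input states, and
- for each tuple of input states, every coordinate of the output vector is a polynomial in the coordinates of the input vectors.

Such a map is given by a finite table. It is *affine* if all its polynomials are affine. Its *linear part* $f^\circ$ is then obtained by setting all constant terms to $0$, without changing the action on states. We allow $k=0$: every element $(q,v)$ of $D$ is an affine map, and $(q,v)^\circ=(q,0)$.

Since multiplication distributes over $\vee$, a composite of affine maps is affine, and its linear part is the composite of their linear parts.

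### Terms

Until Section 6, *terms* are finite simply typed $\lambda$-terms whose base types are spaces. As usual, $\mathrm{ord}(D)=0$ and $\mathrm{ord}(\alpha\to\beta)=\max(\mathrm{ord}(\alpha)+1,\mathrm{ord}(\beta))$. A type, or a term of that type, is *low* if its order is at most $1$, and *high* otherwise. Thus the low types are $D_1\to\dots\to D_k\to D$ with $k\ge0$.

Each constant is low and denotes a polynomial map, in curried form. Different constants may denote the same map. A *symbol* is a variable or a constant. The *free symbols* of a term are its constants and its free variables. A term is *closed* if it has no free variables.

We write $[\![M]\!]\rho$ for the ordinary set-theoretic value of $M$ when its free symbols are interpreted by $\rho$. For closed $M$, we write $[\![M]\!]$ when every constant has its declared meaning.

A $\beta$-normal term of base type whose free symbols are low is an *expression*: it has the form $a\,E_1\dots E_k$, where $a$ is a symbol and the $E_i$ are expressions. Indeed, its head is a free symbol, hence low, so its arguments again have base type.

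### Recurrences

A *recurrence* consists of finitely many typed variables, including an *output* variable $S$ of base type. Each variable $X$ comes with two terms of its type: a closed *initial term* $X_0$, and a *step term* $F_X$ whose free variables belong to the recurrence. The closed term $X_{n+1}$ is obtained from $F_X$ by substituting $W_n$ for every variable $W$ of the recurrence.

The recurrence is *bounded* if the vectors of the outputs $[\![S_0]\!],[\![S_1]\!],\dots$ are bounded. It is *affine* if all its constants denote affine maps. Its *order* is the largest order of one of its variables or of an abstraction in its initial and step terms. Constants do not count towards the order.

**Theorem 2.** *Boundedness of recurrences is decidable.*

We prove three lemmas.

**Lemma A.** *From a recurrence one can compute an affine recurrence of the same order that is bounded if and only if the original one is.*

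**Lemma B.** *From an affine recurrence of order $m\ge1$ one can compute a recurrence of order less than $m$ with the same outputs.*

**Lemma C.** *Boundedness of affine recurrences of order $0$ is decidable.*

Theorem 2 follows: apply A and B alternately until the order is $0$, and then apply A and C.

As an illustration, take $X_0=\lambda x.\,2x$ and $X_{n+1}=\lambda x.\,X_n(X_n\,x)$, with $S_{n+1}=X_n\,1$. In essence, Lemma B replaces the function $X_n$ by its coefficient, which evolves by $a\mapsto a\cdot a$. Lemma A replaces this by $a\mapsto 2a$. Lemma C then finds a loop of weight $2$.

## 3. Proof of Lemma A

For a vector $v$, let $\bar v$ be its coordinatewise minimum with $2$. It records whether each coordinate is $0$, $1$, or *large*, meaning at least $2$. Replace each space $D=Q\times\mathbb N^I$ by
$$D'=(Q\times\{0,1,2\}^I)\times\mathbb N^I .$$
Say that $((q,\bar v),w)\in D'$ *approximates* $(q,v)\in D$ if, coordinatewise,
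$$w\le v\le 2^w. \tag{1}$$

For each polynomial map $f$ we construct an affine map $f'$ that sends approximations of the arguments to an approximation of the result.

Whether a maximum or a product is $0$, $1$ or large depends only on the same information about its arguments. So the new output state can be computed from the new input states.

Now fix the new input states and consider a monomial $c\,x_1\cdots x_m$ of the corresponding polynomials of $f$. We know which of its factors, including $c$, are $0$, $1$ or large. Replace the monomial by

- $0$, if some factor is $0$;
- $1$, if all factors are $1$;
- $k\cdot(u_1\vee\dots\vee u_k)$ otherwise, where $u_1,\dots,u_k$ are the large factors, listed with repetitions.

The resulting map $f'$ is affine. In the first two cases the old and new values clearly satisfy (1). In the third, let $v_i\ge2$ be the true value of $u_i$ and $w_i$ its approximation; for the factor $c$, both equal $c$. Then
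$$k\max_i w_i\ \le\ 2^{k-1}\max_i v_i\ \le\ v_1\cdots v_k\ \le\ 2^{w_1+\dots+w_k}\ \le\ 2^{k\max_i w_i}.$$
Taking maxima preserves (1), so $f'$ is as required.

For a term $M$, let $M'$ be the same term with each space $D$ replaced by $D'$ and each constant $f$ by $f'$. This replacement commutes with substitution and $\beta$-reduction. A closed term $M$ of base type normalizes to an expression, so induction on that expression shows that $[\![M']\!]$ approximates $[\![M]\!]$.

Apply the replacement to the whole recurrence. Its order is unchanged, and its new outputs approximate the old ones. By (1), boundedness is unchanged. ∎

## 4. Proof of Lemma B

An assignment $\rho$ is *affine* if it interprets low symbols by affine maps. In that case put $\rho^\circ(a)=\rho(a)^\circ$. If $M$ and its free symbols are low and $\rho$ is affine, then
$$[\![M]\!]\rho\ \text{ is affine},\qquad\text{and}\qquad [\![M]\!]\rho^\circ=([\![M]\!]\rho)^\circ. \tag{2}$$
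To see this, apply $M$ to fresh variables until it has base type, and normalize. The resulting expression presents $[\![M]\!]\rho$ as a composite of projections and the maps $\rho(a)$. Linear parts commute with composition, and a projection is its own linear part.

### Codes

Let $g$ be an affine map of a low type $\alpha$. Its *code* $\langle g\rangle$ consists of a state and a vector:

- The state is the function by which $g$ acts on states.
- The vector lists the constant term and the coefficients of $g$, for every tuple of input states and every output coordinate.

These codes form a space $\alpha^*$. For a base type we have $D^*=D$ and $\langle d\rangle=d$.

Let $D\to\beta$ be low, with $D=Q\times\mathbb N^I$. Call the finitely many elements of $Q\times\{0,1\}^I$ *tests*. There are polynomial maps $\mathsf{app}$ and $\mathsf{abs}$, depending only on the type, such that for all affine $g:D\to\beta$ and all $d\in D$,
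$$\mathsf{app}\,\langle g\rangle\,d=\langle g\,d\rangle,\qquad\qquad \mathsf{abs}\,\big(\langle g\,c\rangle\big)_c\,\big(\langle g^\circ c\rangle\big)_c=\langle g\rangle. \tag{3}$$
Here $g\,d$ is partial application, and $(\dots)_c$ is a list of arguments, one for each test $c$.

*Construction of $\mathsf{app}$.* Fixing the first argument to $d=(q,v)$ selects the entries of the table of $g$ whose first input state is $q$. Each constant term $b$ becomes $b\vee\bigvee_{j\in I}a_jv_j$, where the $a_j$ are the coefficients of the first argument. The other coefficients are unchanged. All this is polynomial in $\langle g\rangle$ and $d$.

*Construction of $\mathsf{abs}$.* This map only copies entries. The codes $\langle g\,(q,0)\rangle$ for $q\in Q$ contain all of $\langle g\rangle$ except the coefficients $a_j$ of the first argument. Those are the constant terms in $\langle g^\circ(q,e_j)\rangle$, where $e_j$ is the $j$-th unit vector.

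We need $g^\circ$ because a large $b$ hides $a$ when $b\vee ax$ is evaluated on tests. To find the code of $\lambda x.M$, we therefore evaluate $M$ a second time with constant terms switched off. Since $M$ may have free variables of any order, every symbol will come in two copies, an ordinary one and a switched-off one.

### The translation

Extend $*$ to high types by
$$(\alpha\to\beta)^*=\alpha^*\to\alpha^*\to\beta^*\qquad\text{if }\alpha\to\beta\text{ is high}.$$
Induction on types gives
$$\mathrm{ord}(\alpha^*)\le\max(\mathrm{ord}(\alpha)-1,\,0). \tag{4}$$

For each symbol $a:\alpha$, take two new symbols $a^+,a^-:\alpha^*$. If $a$ is a variable, they are variables. If $a$ is a constant denoting an affine map $f$, they are constants denoting $\langle f\rangle$ and $\langle f^\circ\rangle$. We also take separate *auxiliary* constants for $\mathsf{app}$, $\mathsf{abs}$ and the tests. The auxiliary constants keep their meaning under every assignment.

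For a term $T$ over the new symbols, let $T{\downarrow}$ be the result of substituting $a^-$ for every free symbol $a^+$. This does not affect auxiliary constants. All substitutions avoid capture.

For $M:\alpha$ with affine constants, define $M^+:\alpha^*$ as follows, writing $M^-$ for $M^+{\downarrow}$. A symbol $a$ is translated to $a^+$, and
$$
\begin{aligned}
(K\,L)^+&=K^+\,L^+\,L^- &&\text{if $K$ is high},\\
(\lambda x.M)^+&=\lambda x^+.\lambda x^-.\,M^+ &&\text{if $\lambda x.M$ is high},\\
(K\,L)^+&=\mathsf{app}\;K^+\,L^+ &&\text{if $K$ is low},\\
(\lambda x.M)^+&=\mathsf{abs}\;(M_c)_c\,(M_c{\downarrow})_c &&\text{if $\lambda x.M$ is low}.
\end{aligned}
$$
In the last clause, $c$ ranges over the tests of the type of $x$, and $M_c=M^+[c/x^+,\,c^\circ/x^-]$.

We show in four steps that
$$[\![M^+]\!]=[\![M]\!]\qquad\text{for every closed $M$ of base type with affine constants.} \tag{5}$$

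**Step 1: the translation commutes with substitution.** Let $\sigma=[N^+/x^+,\,N^-/x^-]$. We have $(T\sigma){\downarrow}=(T{\downarrow})\sigma$, because both sides send $x^+$ and $x^-$ to $N^-$ and act as $\downarrow$ on all other symbols. Also, $\sigma$ commutes with substituting tests for $y^+$ and $y^-$ when $y$ is a fresh bound variable. Hence $\sigma$ passes through every clause, and induction on $M$ gives
$$(M[N/x])^+=M^+\sigma,\qquad (M[N/x])^-=M^-\sigma. \tag{6}$$
The same argument applies to simultaneous substitutions.

**Step 2: high reductions preserve the translation up to $=_\beta$.** Call a redex $(\lambda x.M)\,N$ *high* if $\lambda x.M$ is high. For such a redex, (6) gives
$$((\lambda x.M)\,N)^+=(\lambda x^+.\lambda x^-.M^+)\,N^+N^-\ =_\beta\ (M[N/x])^+ .$$
Each clause of the translation combines the translations of the immediate subterms by application, abstraction and substitution. These operations respect $=_\beta$. So the conclusion also holds for a high redex anywhere inside a term.

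**Step 3: a closed term of base type without high redexes has only low subterms.** Suppose otherwise, and choose an occurrence of a high subterm $K$ all of whose proper superterms are low. It is not the whole term. Its parent is not an abstraction, since an abstraction with a high body is high. So its parent is an application. A function taking a high argument is high, so we may assume that $K$ is the function part of this application.

Write $K=H\,N_1\dots N_j$, where $j\ge0$ and $H$ is not an application. Then $H$ is high, so it is not a constant. It is not a variable either, since its binder would be a high proper superterm of $K$. So $H$ is a high abstraction applied to an argument, a contradiction.

**Step 4: the translation is correct on terms with only low subterms.** For an affine assignment $\rho$, define
$$\rho^+(a^+)=\langle\rho(a)\rangle,\qquad \rho^+(a^-)=\langle\rho(a)^\circ\rangle .$$
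We claim that if all subterms of $M$ are low, then for every affine $\rho$,
$$[\![M^+]\!]\rho^+=\big\langle[\![M]\!]\rho\big\rangle .$$
The right side is defined by (2). We use induction on $M$. For a symbol the claim is the definition of $\rho^+$. For an application it follows from the first equation of (3).

For an abstraction $\lambda x.N$, let $g=[\![\lambda x.N]\!]\rho$. By (2), $g^\circ=[\![\lambda x.N]\!]\rho^\circ$. Apply the induction hypothesis to $N$ with the assignments $\rho[x\mapsto c]$ and $\rho^\circ[x\mapsto c]$. This gives
$$[\![N_c]\!]\rho^+=\langle g\,c\rangle,\qquad [\![N_c]\!](\rho^\circ)^+=\langle g^\circ c\rangle .$$
Moreover, $[\![N_c{\downarrow}]\!]\rho^+=[\![N_c]\!](\rho^\circ)^+$, because on both sides every free $a^+$ or $a^-$ of $N_c$ is read as $\langle\rho(a)^\circ\rangle$. The second equation of (3) now gives $[\![(\lambda x.N)^+]\!]\rho^+=\langle g\rangle$, as claimed.

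**Proof of (5).** Contract high redexes in $M$ until none remain. This terminates by strong normalization. It preserves $[\![M]\!]$, and by Step 2 it preserves $[\![M^+]\!]$. By Step 3, the resulting term has only low subterms. Apply Step 4 with the declared meanings of the constants, and recall that $\langle d\rangle=d$ at base types.

### The new recurrence

Replace each variable $X$ by the two variables $X^+$ and $X^-$. Give $X^\pm$ the initial term $(X_0)^\pm$ and the step term $(F_X)^\pm$. Take $S^+$ as the output.

By (6) and induction on $n$, the $n$-th term of $X^\pm$ is $(X_n)^\pm$. By (5), the outputs are unchanged.

Abstractions in the new terms arise only from the clause for high abstractions. For an abstraction of type $\gamma$, both new abstractions have order $\mathrm{ord}(\gamma^*)$. By (4), all new variables and abstractions therefore have order less than $m$. ∎

## 5. Proof of Lemma C

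At order $0$, all variables have base type and all initial and step terms are expressions. So the tuple of values of the variables evolves by a single affine map on the product of their spaces, which is again a space $Q\times\mathbb N^I$. Add a coordinate that is constantly $1$ to absorb the constant terms. The evolution then has the form
$$q_{n+1}=\delta(q_n),\qquad v_{n+1}(i)=\bigvee_{j\in I}A_{q_n}(i,j)\,v_n(j),$$
where $q_0$, $v_0$, $\delta$ and the matrices $A_q$ are computable.

Form a graph on $Q\times I$ with an edge $(q,j)\to(\delta(q),i)$ of weight $A_q(i,j)$ whenever this number is nonzero. A path, possibly with repetitions, is *useful* if it starts at some $(q_0,j)$ with $v_0(j)>0$ and ends at some $(q,i)$ with $i$ a coordinate of $S$. Its weight is $v_0(j)$ times the product of its edge weights.

Unrolling the equation shows that the largest coordinate of the $n$-th output is the largest weight of a useful path of length $n$, or $0$ if there is none.

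If some edge of weight at least $2$ lies both on a useful path and on a cycle, then repeating the cycle gives unbounded weights. Otherwise a useful path uses each edge of weight at least $2$ at most once, so the weights are bounded. Graph reachability decides which case holds. ∎

This completes the proof of Theorem 2.

## 6. Proof of Theorem 1

Interpret $o$ as the space $\mathbb N$, with one state and one coordinate. Interpret the constants by
$$\bot=0,\qquad \mathsf{br}\,x\,y=x\vee y,\qquad a\,x_1\dots x_r=2\,x_1\cdots x_r\quad(a\in\Sigma\setminus\{\mathsf{br}\}).$$
Write $|u|$ for the number of nodes of $u$, and put $\max\emptyset=0$. Induction on a finite tree $t$ over $\Sigma\cup\{\bot\}$ gives
$$[\![t]\!]=\max\{\,2^{|u|}:u\in\mathcal L(t)\,\}. \tag{7}$$

Form a recurrence whose variables are $S$ and the operators $Y=Y_\alpha$ occurring in $P$, with
$$S_0=\bot,\qquad F_S=P,\qquad Y_0=\lambda x_1\dots x_k.\,\bot,\qquad F_Y=\lambda x.\,x\,(Y\,x),$$
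where $k$ is dictated by the type of $Y$. Thus $S_{n+1}$ is $P$ with every $Y$ unfolded $n$ times and then cut off. Let $t_n$ be its normal form, a finite tree.

A *prefix* of a tree is obtained by replacing some subtrees by $\bot$. We recall the standard argument that the trees $t_n$ approximate $BT(P)$.

- *Each $t_n$ is a prefix of $BT(P)$.* Put fresh variables at the cut-off points and normalize. The result is a tree over $\Sigma$ in which some subtrees are replaced by terms headed by fresh variables. Substituting the terms $Y_0$ for these variables and normalizing gives $t_n$. Substituting the infinite terms $Z$ gives a reduct of $P$.
- *Each finite prefix of $BT(P)$ is a prefix of some $t_n$.* The prefix is exposed by finitely many $\beta$-steps. These steps and the exposed symbols depend on only a finite part of the infinite unfolding of $P$. So the same steps expose the prefix in $S_{n+1}$ for large $n$.

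A tree belongs to $\mathcal L(BT(P))$ exactly when it belongs to $\mathcal L(t)$ for some finite prefix $t$ of $BT(P)$. Hence $\mathcal L(P)=\bigcup_n\mathcal L(t_n)$.

Since $[\![S_{n+1}]\!]=[\![t_n]\!]$, equation (7) shows that the recurrence is bounded exactly when the trees in $\mathcal L(P)$ have bounded size. Only finitely many letters occur in $P$, so this holds exactly when $\mathcal L(P)$ is finite. Theorem 2 decides it. ∎

**Remark.** If the factor $2$ is kept for one letter and replaced by $1$ for the others, the same proof decides whether that letter occurs unboundedly often in the trees of $\mathcal L(P)$. We do not address the diagonal problem for several letters or the optimal complexity. Neither is part of Theorem 1; see [5, 9] for both.
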